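\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\kk}{K_4^+}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ov}{\overline}

\title{$11/4$-Colorability of Subcubic Triangle-Free Graphs\\ Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák, Lidický and Postle showed that only two connected subcubic triangle-free graphs have fractional chromatic number above $11/4$. Their argument rests on a list of 176 critical graphs and on many computer verifications. We give a proof that can be checked by hand.
\end{abstract}

\section{Introduction}

A graph is \emph{fractionally $k$-colorable} if its vertices can be given subsets of measure one of an interval of length $k$, with adjacent vertices receiving disjoint sets. Such a graph on $n$ vertices has independence number $\alpha\ge n/k$. For triangle-free graphs that are \emph{subcubic} (of maximum degree at most three), the extremal value of $\alpha/n$ has long been known.

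\begin{theorem}[Staton~\cite{Sta}; Bajnok and Brinkmann~\cite{BB}, Heckman~\cite{Hec}]\label{thm-staton}
Every subcubic triangle-free graph satisfies $\alpha\ge 5n/14$. Exactly two connected graphs attain equality, and both are cubic with $14$ vertices.
\end{theorem}

These two graphs are denoted by $F_{14}^{(1)}$ and $F_{14}^{(2)}$. Heckman and Thomas conjectured that subcubic triangle-free graphs are fractionally $14/5$-colorable~\cite{HT01}, and that the planar ones are fractionally $8/3$-colorable~\cite{HT06}. The first conjecture was settled by Dvořák, Sereni and Volec~\cite{DSV}, following a series of bounds that began with Hatami and Zhu~\cite{HZ}. Dvořák, Lidický and Postle then made a step towards the second one.

\begin{theorem}[Dvořák, Lidický and Postle~\cite{DLP}]\label{thm-main}
A subcubic triangle-free graph with no component isomorphic to $F_{14}^{(1)}$ or $F_{14}^{(2)}$ is fractionally $11/4$-colorable.
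\end{theorem}

The proof in~\cite{DLP}, the only one we know of, asks for more colors at vertices of degree two and determines all 176 critical graphs for this stronger problem. A computer finds the list, tests it against each reduction, and solves the linear programs showing that configurations are reducible.

We prove Theorem~\ref{thm-main} without this list and without a computer. We quote only Hall's theorem, three classical facts on $\alpha$-critical graphs, and Theorem~\ref{thm-staton} for $n\le14$. The main idea is to keep one vertex of degree two, a \emph{nail}, that does not ask for extra colors.
\begin{itemize}
\item In the presence of a nail, the only reason for a coloring not to exist is a subgraph with too small an independence number (Theorem~\ref{thm-nail}). We need just a rough description of such subgraphs (Section~\ref{sec-def}).
\item The induction (Sections~\ref{sec-conn}--\ref{sec-nail}) ends by reducing the graph at the nail, which moves to a nearby vertex. Cubic graphs do not occur in it.
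\item A cubic graph needs no further induction (Sections~\ref{sec-four} and~\ref{sec-final}). We delete each closed neighborhood in turn and average the resulting colorings. There is exactly enough room to pay for one nail in each of them.
\end{itemize}

Several ingredients come from earlier work. The demands four and five, the use of nails, the gadget for $2$-edge-cuts, the application of Hall's theorem to a $5$-cycle, and the trading of colors behind the two averages in Section~\ref{sec-nail} are adapted from~\cite{DLP}, which builds on~\cite{DSV,HT01}. So is the final average over closed neighborhoods. Theorem~\ref{thm-nail} is close to the part of the classification in~\cite{DLP} that concerns graphs with a nailed vertex; what is new is its direct proof and the deduction of Theorem~\ref{thm-main} from it alone. Section~\ref{sec-def} uses critical graphs in the manner of Cames van Batenburg, Goedgebeur and Joret~\cite{CGJ}, and Lemma~\ref{lem-small} is in the spirit of~\cite{HZ}.

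\section{Preliminaries}

A \emph{branch vertex} is a vertex of degree three. A \emph{thread} is a path whose ends are branch vertices and whose inner vertices have degree two. It is \emph{even} or \emph{odd} according to its number of inner vertices, and \emph{trivial} if it has none. If a thread has exactly one inner vertex, this vertex is a \emph{single}; if it has exactly two, they form a \emph{pair}. A \emph{corner} is a $5$-cycle consisting of a pair and three branch vertices. A subdivision of $K_4$ is \emph{even} if all its threads are. We use three small graphs.
\begin{itemize}
\item $R$ consists of a path $cstd$ and two \emph{twins} $x_1,x_2$, each adjacent to $c$ and $d$.
\item $\kk$ is obtained from $R$ by adding a path $x_1y_1y_2x_2$. It is an even subdivision of $K_4$ with two pairs, and deleting either pair leaves $R$.
\item $Q$ consists of an edge $st$ and the paths $sa_1vb_1t$, $sa_2ub_2t$ and $umv$.
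\end{itemize}

An \emph{outlet} of a subgraph $F$ of $G$ is an incidence between a vertex of $F$ and an edge of $G$ not in $F$. A $2$-edge-cut is \emph{essential} if both sides contain a branch vertex.

\begin{observation}\label{obs-out}
Let $G$ be subcubic and $2$-connected, with no essential $2$-edge-cut. If a proper subgraph $F$ of minimum degree at least two has at most two outlets, then it has exactly two, and $G$ is $F$ plus one thread. In particular, if $F$ misses a branch vertex, then it has at least three outlets.
\end{observation}

\subsection{Marked graphs}

Our colors are the points of $[0,11)$, and sets of colors are finite unions of intervals. We write $|X|$ for the measure of $X$ and $\ov X$ for its complement. By ``$k$ colors'' or a ``$k$-set'' we mean a set of measure $k$. \emph{Inside set expressions, a vertex stands for its set of colors.}

A \emph{marked graph} is a subcubic triangle-free graph in which some vertices of degree at most two are \emph{heavy} and all other vertices are \emph{light}. The \emph{demand} $f(v)$ is $5$ if $v$ is heavy and $4$ if it is light. A \emph{coloring} gives each vertex $v$ an $f(v)$-set so that adjacent vertices get disjoint sets. To \emph{raise} a vertex is to make it heavy. A \emph{nail} is a vertex $v$ with $f(v)+\deg v\le6$. Subgraphs inherit the marking, so a vertex with an outlet is a nail of the subgraph. A subgraph $F$ is \emph{overfull} if $f(F):=\sum_{v\in V(F)}f(v)>11\alpha(F)$.

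\begin{theorem}\label{thm-nail}
A marked graph with a nail in every component is colorable if and only if it has no overfull subgraph.
\end{theorem}

Necessity is clear, since each color appears on an independent set.

\subsection{Common arguments}

We freely \emph{permute} the colors by measure-preserving bijections. We also take \emph{convex combinations} of assignments, by shrinking them and placing them side by side. The measure of every union, intersection or difference of the assigned sets is then averaged. Hall's theorem states that sets $L_i$ have pairwise disjoint subsets of measures $d_i$ if $|\bigcup_{i\in J}L_i|\ge\sum_{i\in J}d_i$ for all $J$.

\begin{lemma}\label{lem-path}
Consider a path whose ends have $4$-sets $X$ and $Y$, and which has $\ell$ inner vertices, $\nu$ of them light. If $\ell=2k$, the inner vertices can be colored if and only if $|X\cap Y|\le k+\nu$. If $\ell=2k+1$, they can be colored if and only if $|X\cap Y|\ge2-k-\nu$. For even $\ell$, necessity holds for sets of any measure.
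\end{lemma}
\begin{proof}
Necessity follows by counting how many inner vertices can use each color. For sufficiency, color from the end with $X$. If $\ell$ is even, give the first inner vertex all of $Y\setminus X$, and let the second one avoid $Y$ as far as possible. The overlap with $Y$ drops by one plus the number of light vertices among these two, or drops to zero. Repeat. If $\ell$ is odd, begin by letting the first inner vertex $z$ avoid $Y$ as far as possible. Its overlap with $Y$ is at most $\max(0,f(z)-3-|X\cap Y|)$, and we continue as in the even case.
\end{proof}

We call $k+\nu$ the \emph{capacity} of an even thread. If one end of a thread is colored and the thread is not a heavy single, then there is a $4$-set, its \emph{shadow}, that it suffices for the other end to avoid. A heavy single requires its ends to share two colors.

\begin{observation}\label{obs-glue}
Let $x_1,x_2,y_1,y_2$ be $4$-sets with $|x_1\cap x_2|\le3$ and $|y_1\cap y_2|\le3$. For each $i$, prescribe either $x_i\cap y_i=\emptyset$ or $|x_i\cap y_i|\ge2$. Then the colors of $y_1,y_2$ can be permuted so that both prescriptions hold.
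\end{observation}
\begin{proof}
By convexity, it suffices to meet the prescriptions once with disjoint $4$-sets $y_1,y_2$ and once with $|y_1\cap y_2|\ge3$. The former is easy, as $|\ov{x_1}\cup\ov{x_2}|\ge8$. For the latter, if both prescriptions are of the first kind, share three colors outside $x_1\cup x_2$. If both are of the second kind, include one color of each $x_i$ among the shared ones. If only that for $i=2$ is of the second kind, share three colors outside $x_1$, one of them in $x_2$. The fourth colors are then chosen separately.
\end{proof}

\section{Graphs of large deficit}\label{sec-def}

A graph is \emph{critical} if it is connected and deleting any edge increases $\alpha$. We use the following classical facts; see~\cite{Lov} or~\cite[Section~2]{CGJ}.
\begin{itemize}
\item[(C1)] No cutset of a critical graph is a clique.
\item[(C2)] Subdividing an edge twice increases $\alpha$ by one, and the new graph is critical if and only if the old one is.
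\item[(C3)] If $\{x,y\}$ is a cutset of a critical graph $G$, then $G-\{x,y\}$ has two components $C_0,C_1$, which can be named so that $G[C_0\cup\{x,y\}]+xy$ and the graph obtained from $G[C_1\cup\{x,y\}]$ by identifying $x$ with $y$ are critical, and their independence numbers sum to $\alpha(G)$.
\end{itemize}
We add a simple one.
\begin{itemize}
\item[(C4)] If $F$ is a nonempty proper induced subgraph of a critical graph $G$, then every maximum independent set of $F$ contains a vertex with an outlet.
\end{itemize}
Indeed, otherwise take an edge $e$ leaving $F$, and substitute that set into a maximum independent set of $G-e$.

The \emph{deficit} of a graph is $\df(G)=\sum_v(7-\deg v)-11\alpha(G)$.

\begin{lemma}\label{lem-def}
Let $G$ be a critical subcubic triangle-free graph that is not cubic. Then $\df(G)\le3$, with equality only for $C_5$ and $\kk$. If $\df(G)=2$, then one of the following holds.
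\begin{itemize}
\item[(i)] $G=C_7$.
\item[(ii)] $G$ is an even subdivision of $K_4$ with $10$ vertices.
\item[(iii)] $G$ has $13$ vertices and a single $v$ such that two disjoint corners cover $G-N[v]$.
\item[(iv)] $G$ has $16$ vertices, two disjoint corners, and no other vertices of degree two. If it has girth at least five, then it contains $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction and assume $\df(G)\ge2$. Then $G$ is not $K_1$ or $K_2$, so it is $2$-connected. Both $C_{2k+1}$ and an even subdivision of $K_4$ with $4+2k$ vertices have deficit $5-k$. Hence we may assume that $G$ is neither a cycle nor an even subdivision of $K_4$.

Suppose that $\{x_1y_1,x_2y_2\}$ is an essential $2$-edge-cut with sides $A\ni x_1,x_2$ and $B$. Apply (C3) to $\{x_1,y_2\}$, and then (C2). Up to symmetry, we get critical graphs by joining $x_1$ to $x_2$ in $A$ through two new vertices, and $y_1$ to $y_2$ in $B$ through one. They are smaller than $G$, triangle-free by (C1), and have branch vertices. Their deficits sum to $\df(G)+4$. Thus both are $\kk$, and $G$ satisfies (iii). From now on Observation~\ref{obs-out} applies.

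Let $v$ be a vertex of degree two adjacent to a branch vertex. Delete edges from $G-N[v]$, without changing its independence number, until all components are critical. Call them \emph{pieces}. The \emph{slack} $\sigma(F)$ of a piece $F$ is its number of outlets in $G$ minus $\df(F)$. Since $\alpha(G)\ge1+\sum_F\alpha(F)$,
\begin{equation}\label{eq-slack}
\df(G)\le\sum_{u\in N[v]}(7-\deg u)-11-\sum_F\sigma(F).
\end{equation}
A piece with at least three vertices has at least three outlets, so all slacks are nonnegative by induction. A piece of slack zero is $C_5$ or $\kk$ with three outlets, and (C4) forces it to be a corner. A piece of slack one is an edge with both ends of degree two in $G$, or $C_5$ or $\kk$ with four outlets, or a graph of deficit two with three outlets.

Disjoint corners cannot be joined in a cycle. Otherwise take a shortest such cycle, and choose in each corner the vertex adjacent to the next corner and a suitable vertex of the pair. This contradicts (C4). Hence at least $j+2$ edges leave the union of any $j\ge1$ pieces that are corners.

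If $v$ is a single, then (\ref{eq-slack}) gives $\df(G)=2$ and shows that all pieces are corners. Exactly four edges leave $N[v]$, so there are two of them and (iii) holds. Assume now that $G$ has no singles. Then (\ref{eq-slack}) reads $\df(G)\le3-\sum\sigma(F)$.

Suppose that two adjacent vertices of degree two lie in no $5$-cycle. Undoing this double subdivision gives a critical triangle-free graph of deficit at least three. It is not $C_5$ or $\kk$ by our assumption on $G$, so it is cubic. Then $G$ has no corner, so $G-N[v]$ is a single piece of deficit two. It has only three vertices of degree two, contrary to the induction hypothesis.

By (C4), every $5$-cycle has at least three branch vertices. Thus every nontrivial thread is a pair in a corner. Let $C=axybc$ be a corner with pair $xy$, and let $a',b',c'$ be the neighbors of $a,b,c$ outside $C$. The threads leaving $C$ have distinct other ends, as otherwise $G$ is an even subdivision of $K_4$ by Observation~\ref{obs-out}. Take $v=x$. The piece $F$ containing $b$ also contains $c$, $b'$ and $c'$. It is not a corner, because the threads at $b$ and $c$ have distinct ends. Thus $\sigma(F)=1$, $\df(G)=2$, and the other pieces are $j$ corners. Also $F\ne C_5$, since $G$ has no singles. Two outlets of $F$ go to $C$, so at most three edges leave the $j$ corners, and $j\le1$. If $j=1$, then $F=\kk$ and (iv) holds.

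If $j=0$, then $F=G-N[x]$ has deficit two. The vertex $a'$ has degree two in $F$ and lies on an odd thread of $F$. So $F$ satisfies (iii) with the single $a'$. One of its corners is $C_1=bcc'z_1b'$, and the other one, $C^*$, is a corner of $G$. This gives the first part of (iv).

Finally, suppose that $G$ has girth at least five. The same argument with $v=y$ gives a $5$-cycle $C_2=acc'z_2a'$ and shows that $C^*$ avoids $N[b']$. Hence the edge of $F$ leaving $C_1$ at $b'$ ends in a neighbor $z_3$ of $a'$. Now $C_1$, $C_2$ and the path $a'z_3b'$ form $Q$.
\end{proof}

An \emph{obstruction} is a marked graph that is $C_5$ or $\kk$ with at most two nails, or a graph from (i)--(iv) with exactly one nail. Obstructions are overfull, and each has two disjoint edges whose ends all have degree two.

\begin{corollary}\label{cor-obs}
If a marked graph has a nail in every component and has an overfull subgraph, then it contains an obstruction.
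\end{corollary}
\begin{proof}
A minimal overfull subgraph $F$ is critical and $2$-connected, and it has a nail. Moreover, $f(F)-11\alpha(F)$ equals $\df(F)$ minus the number of nails of $F$.
\end{proof}

\section{Connectivity and threads}\label{sec-conn}

Until the end of Section~\ref{sec-nail}, $G$ is a counterexample to Theorem~\ref{thm-nail} with the fewest vertices, and subject to that with the most heavy vertices. Thus a smaller marked graph with a nail in every component is colorable or contains an obstruction. In particular, proper induced subgraphs of $G$ are colorable. By permuting colors, no cutset of $G$ is a clique. So $G$ is $2$-connected, and its nails are its light vertices of degree two.

\begin{lemma}\label{lem-base}
$G$ has more than two branch vertices and is not an even subdivision of $K_4$.
\end{lemma}
\begin{proof}
If $G$ is a cycle, apply Lemma~\ref{lem-path} with a nail as both ends. If $G$ has two branch vertices, each thread bounds their overlap from above or below. An upper and a lower bound conflict exactly when the two threads form an overfull cycle.

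If $G$ is an even subdivision of $K_4$, then the capacities of its threads sum to at least five, since $G$ is not overfull. On each triangle of $K_4$ they sum to at least one. Decrease them to a total of five, preserving the latter property. At each branch vertex they now sum to at most four. Give the ends of each thread that many common colors, and complete the four sets with unshared colors. This takes $16-5$ colors.
\end{proof}

\begin{lemma}\label{lem-2cut}
$G$ has no essential $2$-edge-cut.
\end{lemma}
\begin{proof}
Otherwise $G$ consists of disjoint parts $A$ and $B$ joined by two threads, with ends $x_i\in A$ and $y_i\in B$. Join $x_1$ to $x_2$ in $A$ through a new light pair, and do likewise in $B$. If both graphs are colorable, then $|x_1\cap x_2|,|y_1\cap y_2|\le3$, and Observation~\ref{obs-glue} and Lemma~\ref{lem-path} give a coloring of $G$.

So the first graph, say, contains an obstruction, which must use the new pair. It has no further nails, hence it is the whole graph. Thus $A=R$, with twins $x_1,x_2$ and heavy $s,t$. Contract $A$ in $G$ to a light vertex $x$. No triangle arises, since $G$ has no clique cutset. Putting $A$ back in place of $x$ increases the demand of a subgraph by $22$ and its independence number by at most two. So the new graph has no overfull subgraph and is colorable. Give $x_1$ and $x_2$ the set of $x$, and color the path $x_1cstdx_2$ by Lemma~\ref{lem-path}.
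\end{proof}

\begin{lemma}\label{lem-short}
Every thread of $G$ has at most two inner vertices.
\end{lemma}
\begin{proof}
Consider a longer thread. If the condition of Lemma~\ref{lem-path} is vacuous, color the rest of $G$ first. Otherwise the same condition is imposed by a light single or by a pair containing a nail, and we substitute it for the thread. For some $j$, this decreases the demand of each subgraph containing the thread by $11j$ and its independence number by $j$. So the smaller graph is colorable, and hence so is $G$.
\end{proof}

\section{Subdivided $K_4$ and $5$-cycles}

\begin{lemma}\label{lem-R}
Let $cstd$ be a path with $t$ light, and suppose that the other end of the third thread at $t$, if there is one, is colored. There is a $4$-set $T$ such that for every $5$-set $U$ with $|U\setminus T|\ge2$, we can color $t$ and that thread so that $|t\cap U|=2$. Then, for any $2$-set $Z\subseteq\ov{U\cup t}$, the sets
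\[
c=(t\setminus U)\cup Z,\qquad d=\ov{U\cup t},\qquad s=\ov{t\cup Z}
\]
color the path so that $c$ and $d$ avoid $U$, and $s$ has five colors.
\end{lemma}
\begin{proof}
If the thread is a heavy single, then $t$ only needs two colors from a given $4$-set, which is possible for any $U$. Otherwise let $T$ be its shadow, and take two colors from each of $U\setminus T$ and $\ov U\setminus T$.
\end{proof}

Suppose that $G$ contains $\kk$, labeled as in its definition, with $t,y_1,y_2$ light, and that $G-V(R)$ is colored. Let $U$ consist of the three colors outside $y_1\cup y_2$, one color of $y_1$ and one color of $y_2$. We can arrange $|U\setminus T|\ge2$: if we cannot choose both of the last two colors outside $T$, then $T$ has more than three colors in $y_1$ or in $y_2$, and so less than one outside $y_1\cup y_2$. Put $x_i=U\setminus y_i$ and apply Lemma~\ref{lem-R}. We call this the \emph{standard coloring}. It gives $s$ five colors, ignoring any neighbor of $s$ outside $\kk$, and it leaves the choice of $Z$ free. Since $\kk$ with two heavy vertices is overfull, we obtain the following.

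\begin{corollary}\label{cor-k4}
No copy of $\kk$ in $G$ has a heavy vertex.
\end{corollary}

\begin{lemma}\label{lem-c5}
No $5$-cycle of $G$ has two nonadjacent heavy vertices.
\end{lemma}
\begin{proof}
Let $pxqyr$ be such a cycle, with $x,y$ heavy. By Observation~\ref{obs-out} and Lemma~\ref{lem-base}, $p,q,r$ are branch vertices. We need $q$ to share two colors with each of $p$ and $r$.

Suppose that the third thread at $q$ has a shadow, and color $G-\{x,q,y\}$. Let $L_q$ be the complement of the shadow. Let $L_p$ and $L_r$ be the complements of the sets of the outside neighbors of $p$ and $r$. Then $|L_q|=7$, $|L_p|,|L_r|\ge6$ and $|L_p\cup L_r|\ge8$. By Hall's theorem there are disjoint $2$-sets in $L_p$, $L_p\cap L_q$, $L_r\cap L_q$ and $L_r$. Give the first two to $p$, the middle two to $q$, and the last two to $r$.

So $q$ is joined to a vertex $z$ through a heavy single $h$. Raise $p$ in $G-\{x,q,y,h\}$. An obstruction would contain $p$, the nail $r$, and at most one other nail. Together with $x,q,y$, it would have at most two outlets in $G$, one of them towards $h$. By Observation~\ref{obs-out}, its second nail would be $z$ and $G$ would have no nail. Hence we get a coloring, in which $|p\cup r|=9$. Choose two colors of $z$ in $p\cup r$, and shrink $p$ to a $4$-set without losing them. Let $q$ contain these colors, two colors of $p$ and two of $r$.
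\end{proof}

A corner is \emph{heavy} if both vertices of its pair are. Counting nails and outlets now gives the following.

\begin{observation}\label{obs-raise}
Let $F$ be a subgraph of $G$ that misses a branch vertex. If raising one vertex turns $F$ into an obstruction, then $F$ is a heavy corner. If it takes two vertices, then $F$ is a $5$-cycle with exactly one heavy vertex, or $\kk$, or a graph of deficit two with exactly three outlets.
\end{observation}

\section{Adjacent vertices of degree two}

\begin{lemma}\label{lem-hall}
Let $axybc$ be a corner whose pair $xy$ contains $\nu\le1$ nails. Let $A,B,\Gamma$ have measure at most five, with $|A\cap\Gamma|,|B\cap\Gamma|\le3$, $|A\cap B|\le4$ and $|A\cap B\cap\Gamma|\le\nu$. Then the corner can be colored so that $a,b,c$ avoid $A,B,\Gamma$, respectively.
\end{lemma}
\begin{proof}
Let $\tau=|A\cap B\cap\Gamma|$. By Hall's theorem, there are disjoint subsets of $\ov A$, $\ov A\cap\ov B$, $\ov B$ and $\ov\Gamma$ of measures $3-\tau$, $1+\tau$, $3-\tau$ and $4$. Give the first two to $a$, the middle two to $b$, and the last one to $c$. Then apply Lemma~\ref{lem-path}.
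\end{proof}

\begin{lemma}\label{lem-corner}
Every corner of $G$ contains two nails.
\end{lemma}
\begin{proof}
Let $C=axybc$ be a corner whose pair $xy$ contains $\nu\le1$ nails. If $G$ has a heavy corner, choose $C$ to be a heavy corner with a neighbor that lies in no heavy corner. This is possible because $G$ has a nail. For $t\in\{a,b,c\}$, let $P_t$ be the thread leaving $C$ at $t$, let $t^*\notin V(C)$ be its other end, and let $\nu_t$ be its number of nails.

Write $\{a,b,c\}=\{p,q,t\}$. We define an integer $m$ and, once $t^*$ is colored, a set $X$:
\[
\begin{array}{l|l|l}
P_t&m&X\\\hline
\text{trivial}&1&\text{the $5$-set of $t^*$, which we raise}\\
\text{a pair}&1+\nu_t&\text{the $4$-set of $t^*$}\\
\text{a single}&2+\nu_t&\text{the complement of the $4$-set of $t^*$}
\end{array}
\]
In each case we may remove any $m$ colors from $X$, and it suffices for $t$ to avoid the rest. Let $G_t$ be obtained from $G$ by deleting $C$ and the interior of $P_t$, raising $t^*$ if $P_t$ is trivial, and joining the outside neighbors of $p$ and $q$ through a \emph{new pair} with $\nu'=\min(2,\nu+m-1)$ nails.

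If one of the three threads is a single, we take it to be $P_t$. The outside neighbors of $p$ and $q$ are then distinct. Indeed, otherwise $t=c$ and $G$ consists of $C$, $P_c$ and the edges $ac^*$, $bc^*$, and we can give $c^*$ the set of $c$. If all three threads are even, we allow all three choices of $t$. In this case $a^*,b^*,c^*$ are distinct by Observation~\ref{obs-out} and Lemma~\ref{lem-base}. Each graph $G_t$ is connected and has a nail.

\medskip\noindent\emph{A coloring of $G_t$ gives a coloring of $G$.}
We first find sets $Y,Z$ that it suffices for $p,q$ to avoid, with $|Y\cap Z|\le1+\nu'\le3$. If $P_t$ is a single, take the sets of their outside neighbors and put $e=2$. Otherwise put $e=1$, take the sets of $p^*$ and $q^*$, and remove from each as many common colors as the capacity of $P_p$ or $P_q$ permits. In both cases the bound follows from Lemma~\ref{lem-path}. Note that $m\ge e$, $|X|\le3+2e$ and $|Y|,|Z|\le3+e$.

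Remove $m$ colors from $X$, starting with $X\cap Y\cap Z$. This leaves a triple intersection of measure at most $\nu$. It also brings $|X\cap Y|$ and $|X\cap Z|$ down to at most three if $\tau=|X\cap Y\cap Z|$ was at least $e$. If $\tau<e$, then after the first $\tau$ colors are gone, each of these measures is at most $3+e-\tau$ and their sum is at most $3+2e-\tau$. So $e-\tau$ more colors suffice. Now Lemma~\ref{lem-hall} applies.

\medskip
Thus each $G_t$ contains an obstruction $F$. If $F$ contains the new pair, let $F'$ be the subgraph of $G$ obtained by replacing this pair with $C$. Apart from the one at $t$, all outlets of $F'$ are at nails of $F$.

Suppose that $P_t$ is a single. No vertex was raised, so $F$ contains the new pair, which has a nail. By Observation~\ref{obs-out}, $F'$ has exactly two outlets, $G=F'\cup P_t$ and $\nu'=1$. Then $\nu=\nu_t=0$ and $G$ has no nail, a contradiction. Hence all three threads are even, and each $t$ is of one of three types.

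\medskip\noindent\emph{Type A: $F$ avoids the new pair.}
By Observation~\ref{obs-raise}, $P_t$ is trivial and $t^*$ lies in a heavy corner disjoint from $C$.

\medskip\noindent\emph{Type B: $F$ contains the new pair but not $t^*$.}
Then $F'$ has at least three outlets, so $F$ is $C_5$ or $\kk$ and both its nails are branch vertices of $G$. Thus $\nu=0$, and $P_p$ and $P_q$ are trivial. Moreover, either $p^*$ and $q^*$ are joined through a heavy single, or they are the twins of a copy of $R$ consisting of branch vertices. In both cases, neither $p$ nor $q$ is of type A.

\medskip\noindent\emph{Type C: $F$ contains the new pair and $t^*$.}
Suppose that $F'\cup P_t\ne G$. Then its two outlets account for all nails of $F$, so $t^*$ and the new pair are heavy and $F=C_5$. Hence all three threads are trivial and $p^*t^*$ is an edge. A coloring of $G-\{x,y\}$ then gives sets of $a^*,b^*,c^*$ to which Lemma~\ref{lem-hall} applies, a contradiction.

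So $F=G_t$. Let $H$ be $G$ without $C$ and the interiors of the three threads. Let $H^\triangle$ be $H$ together with a triangle matched to $a^*,b^*,c^*$. Let $j=1$ if $P_t$ is a pair, and $j=0$ otherwise. In the former case $t^*$ is a nail of $F$, so $\nu'=\nu+\nu_t$. Thus in both cases $f(G)-f(F)=11(1+j)$, and by (C2),
\[
\alpha(G)-\alpha(F)=j+\alpha(H^\triangle)-\alpha(H+p^*q^*).
\]
Since $F$ is overfull and $G$ is not, $\alpha(H^\triangle)\ge\alpha(H+p^*q^*)+2$. This means that all maximum independent sets of $H$ contain $p^*$ and $q^*$, and one of them misses $t^*$. Consequently, at most one vertex is of type C.

\medskip
Suppose that some vertex is of type B. Then none is of type A, so two are of type B, say $p$ and $t$. Since $q^*$ has only two neighbors outside $C$, twins are impossible, and $q^*$ is joined to both $p^*$ and $t^*$ through heavy singles. By Observation~\ref{obs-out}, the rest of $G$ is a thread from $p^*$ to $t^*$. It contains a nail, so $q$ is not of type B. As $G_q$ has exactly two branch vertices, it is not an obstruction, so $q$ is not of type C either.

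Hence, by the choice of $C$, two vertices $p,q$ are of type A and $t$ is of type C. If $p^*$ and $q^*$ lie in the same heavy corner, then by Observation~\ref{obs-out}, $G_t$ has exactly two branch vertices. Otherwise their corners have different pairs, since two corners sharing a pair form a subgraph with two outlets. Then $G_t$ has branch vertices and at least seven vertices of degree two, counting $t^*$ and the new pair. In neither case is $G_t$ an obstruction.
\end{proof}

\section{The nail}\label{sec-nail}

\begin{lemma}
$G$ has exactly one nail. Consequently, it has no corner.
\end{lemma}
\begin{proof}
If $G$ has two nails, raise one of them. By the choice of $G$, this creates an obstruction $F$, which has at most two outlets. Lemma~\ref{lem-base} and Corollary~\ref{cor-k4} exclude $C_5$ and $\kk$. So $G=F$, it has exactly two nails, and it satisfies (iii) or (iv). One of its two disjoint corners contradicts Lemma~\ref{lem-corner}.
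\end{proof}

Let $P$ be the thread containing the nail. Its ends need to share at least one color if $P$ is a single, and at most two if $P$ is a pair. An end of $P$ is \emph{flexible} if it is adjacent to a heavy single. A flexible end can keep the two colors required by that single and take any two other colors not used by its remaining neighbor.

\begin{lemma}\label{lem-flex}
If $P$ is a pair, then neither end is flexible. If $P$ is a single, then its ends have no other common neighbor, and at most one is flexible.
\end{lemma}
\begin{proof}
Color $G$ without the interior of $P$. If $P$ is a pair, a flexible end takes two colors used neither by its remaining neighbor nor by the other end. Let $P$ be a single. Another common neighbor already forces the ends to share a color. If both ends are flexible, they take a color unused by their two remaining neighbors.
\end{proof}

\begin{lemma}\label{lem-nopair}
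Every thread other than $P$ is trivial or a heavy single.
\end{lemma}
\begin{proof}
Otherwise $G$ has a heavy pair, which lies in no $5$-cycle. Replace its thread by an edge $e$. The resulting graph is triangle-free and not colorable, so it has an obstruction $F$ containing $e$. The corresponding subgraph $F'$ of $G$ has at most two outlets, so $F\neq C_5$ by Lemma~\ref{lem-base}. If $F$ has deficit two, then $G=F'$. By Lemma~\ref{lem-base}, $F$ then has two disjoint corners, and one of them survives in $G$.

Hence $F=\kk$ and $G=F'\cup P$. By Lemma~\ref{lem-2cut}, the ends of $P$ lie on different threads of $F'$. These threads are even, so each end of $P$ is incident with an odd thread of $G$ other than $P$. This contradicts Lemma~\ref{lem-flex}.
\end{proof}

Let $a$ be an end of $P$ that is not flexible, so that its other neighbors $a_1,a_2$ are branch vertices. Call $a_i$ \emph{soft} if its neighbors other than $a$ are a heavy single and a light vertex $y_i$.

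\begin{observation}\label{obs-soft}
Suppose that $a_1$ and $a_2$ are soft and that $G$ without the interior of $P$ is colored. There is a set $S$ of at most four colors such that, by recoloring $a,a_1,a_2$ and the two singles, we can make $a$ contain any given two colors outside $S$.
\end{observation}
\begin{proof}
Let $S_i\subseteq a_i$ be two colors required by the single at $a_i$, with $S_1=S_2$ if the singles coincide. Put $S=S_1\cup S_2$. Let $a$ avoid $S$ and contain the given colors and one color of each $y_i$. This is possible since $y_i$ avoids $S_i$. Then $\ov{a\cup y_i}$ has at least four colors and contains $S_i$, so $a_i$ can be recolored.
\end{proof}

\begin{lemma}\label{lem-nailpair}
$P$ is a single.
\end{lemma}
\begin{proof}
Suppose that $P=axyb$. The other neighbors $a_1,a_2$ of $a$ and $b_1,b_2$ of $b$ are branch vertices by Lemma~\ref{lem-flex}, and they are distinct since $G$ has no corner. If $a_1$ and $a_2$ are both soft, we give $a$ two colors outside $b\cup S$ and are done. So we may assume that $a_2$ is not soft, and likewise $b_2$.

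Raise $b$ and $a_2$ in $H=G-\{x,y,a\}$. Suppose that this creates an obstruction $F$. By Observation~\ref{obs-raise}, $F$ contains both raised vertices and there are three cases.
\begin{itemize}
\item $F$ is a $5$-cycle with one heavy vertex of $G$. This vertex is not adjacent to $b$, so it is adjacent to $a_2$, and $a_2$ is soft.
\item $F$ has deficit two and three outlets. Then $F=H$ by Observation~\ref{obs-out}. As $b$ is a single of $F$, case (iii) holds. Its two pairs show that $a_1$ and $a_2$ are soft.
\item $F=\kk$. Use the standard coloring with $b$ in the role of $s$. Since $|U\setminus t|=3$, we can choose $Z$ so that $t\cup Z$ contains a color of $a$. Then two of the five colors of $b$ are outside $a$, and shrinking $b$ gives $|a\cap b|\le2$.
\end{itemize}
Each case is a contradiction, so $H$ has a coloring with $b$ and $a_2$ heavy. Give $a$ two colors outside $a_1\cup a_2$. Give $b$ a sixth color outside $b_1$, and remove it from $b_2$. The measures of $(a,b,a_2,b_2)$ are now at least $(2,6,5,3)$, and $|a\cup b|\ge6$. Average this assignment with the symmetric one. All demands outside $\{x,y\}$ are met and $|a\cap b|\le2$, so $G$ is colorable.
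\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nail}]
We now have $P=v_1vv_2$. For $i\in\{1,2\}$, the graph $G-v$ has a coloring $\varphi_i$ in which $v_i$ is raised. Indeed, by Observations~\ref{obs-raise} and~\ref{obs-out}, an obstruction would be all of $G-v$. Its two disjoint edges with ends of degree two would make both $v_1$ and $v_2$ flexible.

Suppose that $v_1$ is flexible. If its remaining neighbor $y$ is light, then in $\varphi_2$ it can take a color of $v_2\setminus y$, and we shrink $v_2$ keeping this color. Otherwise $v_1$ is joined through heavy singles to vertices $z$ and $z'$. In a coloring of $G-v$, the $4$-sets $z,z',v_2$ lie among eleven colors, so some $4$-set contains two colors of $z$, two of $z'$ and one of $v_2$. Give it to $v_1$. In both cases $G$ is colorable.

Hence neither end is flexible, and the other neighbors $u_{i1},u_{i2}$ of $v_i$ are four distinct branch vertices. If $u_{11}$ and $u_{12}$ are both soft, then in $\varphi_2$ we give $v_1$ a color of $v_2\setminus S$ and finish as before. So they are not.

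Raise $u_{11}$ and $u_{12}$ in $H=G-\{v,v_1\}$, and suppose that this creates an obstruction $F$. Again there are three cases.
\begin{itemize}
\item $F$ has deficit two. Then $F=H$ has the single $v_2$, so (iii) holds and $u_{11},u_{12}$ are soft.
\item $F=wu_{11}stu_{12}$ is a $5$-cycle with one heavy vertex of $G$. This vertex is not $w$, as otherwise $u_{11},u_{12}$ are soft; say it is $s$. Color $G-V(F)-v_1$ and apply Lemma~\ref{lem-R} to $u_{11}stu_{12}$, choosing $U$ as follows. Take a $4$-set that is compatible with the third thread at $w$ and has two colors outside $T$. Give it to $w$, and extend it to a $5$-set $U$ containing a color of $v_2$. Let $v_1\subseteq U$ contain that color.
\item $F=\kk$, with $u_{11}$ and $u_{12}$ in the roles of $s$ and $y_1$. Start from $\varphi_2$, and shrink $v_2$ keeping a color outside $y_1$. Recolor by the standard coloring, choosing $Z$ inside $y_2$ as far as possible. Then $t\cup Z$ has at least one color in $U\setminus y_1$ and two in $y_2\setminus U$. Let $v_1$ avoid $y_1$ and contain these three colors and a color of $v_2$. This costs $s$ at most one of its five colors.
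\end{itemize}
The first case is impossible, and the other two give a coloring of $G$. Hence $H$ has a coloring $\psi_1$ with $u_{11},u_{12}$ heavy. Extend it by giving one color to $v_1$ and six to $v$. Define $\psi_2$ symmetrically.

Extend $\varphi_1$ by giving two colors to $v$. Among the five colors outside $v\cup v_2$, at least one avoids $u_{21}$ and at least one avoids $u_{22}$. So we can add two colors to $v_2$ at the cost of at most one color for each of $u_{21},u_{22}$. Treat $\varphi_2$ symmetrically. We get at least the following measures.
\[
\begin{array}{c|ccccc}
&u_{1j}&v_1&v&v_2&u_{2j}\\\hline
\varphi_1&4&5&2&6&3\\
\varphi_2&3&6&2&5&4\\
\psi_1&5&1&6&4&4\\
\psi_2&4&4&6&1&5
\end{array}
\]
Every column has average four, so the average of the four assignments colors $G$.
\end{proof}

\section{$4$-cycles and small cuts}\label{sec-four}

We turn to Theorem~\ref{thm-main}. From now on, $G$ is a connected counterexample to it, with all vertices light. We apply Theorem~\ref{thm-nail} and Corollary~\ref{cor-obs} to graphs with few heavy vertices. Every obstruction has at least two heavy vertices. If it has only two, it is $\kk$. If it has exactly three, it is $\kk$, $C_5$, or of type (iv).

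In particular, $G$ is cubic and its proper subgraphs are colorable, so it has no bridge. It has no $2$-edge-cut either: add a light pair to each side, as in Lemma~\ref{lem-2cut}, and apply Observation~\ref{obs-glue}.

\begin{observation}\label{obs-link}
Let $cstd$ be a path, where $s,t$ are light and must avoid $4$-sets $s',t'$. Let $O,\gamma,\delta$ be disjoint sets of measures $3,1,1$, and let $c=O\cup\gamma$ and $d=O\cup\delta$. If $s'\cap t'\subseteq O$, $\gamma\cap t'=\delta\cap s'=\emptyset$ and $|c\cap s'|,|d\cap t'|\ge1$, then $s$ and $t$ can be colored.
\end{observation}
\begin{proof}
Each of them has at least four available colors, and only $O$ is unavailable to both.
\end{proof}

\begin{lemma}\label{lem-noR}
$G$ does not contain $R$.
\end{lemma}
\begin{proof}
Let $y_1,y_2,s',t'$ be the outside neighbors of $x_1,x_2,s,t$ in a copy of $R$, and write $Y=y_1\cup y_2$. We first color $G-V(R)$ so that $|s'\cap t'|\le3$ and $|Y\cup(s'\cap t')|\le9$. Raise $s,t$ in $G-\{x_1,x_2,c,d\}$. A coloring of this graph has $|s'\cap t'|\le1$, as desired. If there is none, then $st$ is a pair of a copy of $\kk$, so $s'$ and $t'$ have two common neighbors. Then raise $s',t'$ in $G-V(R)$ instead. This creates no obstruction, since $\kk$ has no vertex of degree two in a $4$-cycle. When shrinking $s'$ and $t'$, remove two colors from $s'\cap t'$ (or all of it), preferring those outside $Y$.

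Next we find a set $D\supseteq s'\cap t'$ with a color in each of $s',t'$, such that $|D|\le3$ and $|D\cup Y|\le9$. If $\tau=|s'\cap t'|\ge1$, take $D=s'\cap t'$. Otherwise add $1-\tau$ colors from each of $s'\setminus t'$ and $t'\setminus s'$. When $|Y|>7$, we can choose $1-\tau$ of the added colors in $Y$.

Add colors to $D$ until it has two in each $y_i$, preferring $y_1\cap y_2$. The result has measure at most $\max(|D|+2,|D\cup Y|-4)\le5$. Extend it to a $5$-set $X$. Choose disjoint $1$-sets $\gamma\subseteq X\setminus t'$ and $\delta\subseteq X\setminus s'$, and let $O$ be the rest of $X$. Observation~\ref{obs-link} colors $cstd$ with $c,d\subseteq X$. Each $x_i$ takes four colors outside $X\cup y_i$.
\end{proof}

\begin{lemma}\label{lem-girth}
$G$ has girth at least five.
\end{lemma}
\begin{proof}
Let $v_1v_2v_3v_4$ be a $4$-cycle, and let $u_i$ be the outside neighbor of $v_i$. The $u_i$ are distinct, since of two vertices with the same neighbors, one could copy the set of the other. Also $u_1u_3$ is not an edge, by Lemma~\ref{lem-noR}. Delete the cycle, add a light common neighbor of $u_1$ and $u_3$, and raise $u_2,u_4$. A copy of $\kk$ would yield $R$ in $G$, so we get a coloring, in which $|u_1\cap u_3|\ge1$. Let $L_i=\ov{u_i}$. It suffices to find a set $B$ with
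\[
|B\cap L_2|,|B\cap L_4|\ge3,\qquad |B\setminus u_1|,|B\setminus u_3|\le3.
\]
Indeed, if $|B|<4$, we can enlarge it to a $4$-set with the same properties, preferring colors of $u_1\cap u_3$. Then $v_1,v_3$ are colored outside $B$, and $v_2,v_4$ inside $B$ at the cost of at most one color for each of $u_2,u_4$.

Let $D=L_2\cap L_4$. If $|D|\ge3$, take three colors of $D$. Otherwise let $r=3-|D|$ and $M_i=L_i\setminus D$, so that $|M_2|=|M_4|=3+r$. For $j\in\{1,3\}$, the set $u_j$ has at least $2+r$ colors in $L_2\cup L_4$. We choose $r$ of them, and let $X$ be the union of the two choices.

We can arrange $|X\cap M_2|\le r$. To see this, use colors outside $M_2$ first. If $n_1,n_3>0$ colors remain to be chosen, then $|u_j\cap M_2|\ge2+n_j$, so $|u_1\cap u_3\cap M_2|\ge1+n_1+n_3-r$. Using these common colors next, we need at most $\max(n_1,n_3,r-1)$ colors of $M_2$. Symmetrically, we can arrange $|X\cap M_4|\le r$. Since always $|X|\le2r$, a convex combination achieves both. Let $B\supseteq X$ consist of $D$ and of $r$ colors from each of $M_2$ and $M_4$.
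\end{proof}

\begin{lemma}\label{lem-3cut}
Every $3$-edge-cut of $G$ has a side with only one vertex.
\end{lemma}
\begin{proof}
Otherwise the cut is a matching $x_1y_1,x_2y_2,x_3y_3$. Consider the side containing the $x_i$. Joining two of the $x_i$ through a heavy pair creates no obstruction, by Lemma~\ref{lem-noR}, and makes their overlap at most one. In the average of these three colorings,
\begin{itemize}
\item at most one color is on all the $x_i$,
\item at most three colors are on any given two of them, and
\item at most five colors are on two or more of them.
\end{itemize}
We can also ensure $|x_1\cup x_2\cup x_3|\le10$. Indeed, joining two nonadjacent $x_i$ through a heavy single gives a coloring with this property. If necessary, mix it in until the union has measure exactly ten; the three bounds then hold automatically. Color the other side in the same way.

We match the colors of the two sides so that no $x_i$ meets $y_i$. Up to symmetry, Hall's conditions say that the following pairs of sets have total measure at most eleven:
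\begin{itemize}
\item $x_1$ and $y_1$ (at most $4+4$);
\item $x_1\cap x_2$ and $y_1\cup y_2$ (at most $3+8$);
\item $x_1\cap x_2\cap x_3$ and $y_1\cup y_2\cup y_3$ (at most $1+10$);
\item $x_1\cap(x_2\cup x_3)$ and $y_1\cup(y_2\cap y_3)$ (at most $4+7$);
\item the colors on two or more $x_i$, and those on two or more $y_i$ (at most $5+5$).
\end{itemize}
All of them hold, so $G$ is colorable.
\end{proof}

\section{Cubic graphs of girth five}\label{sec-final}

The two exceptional graphs enter only in the next lemma.

\begin{lemma}\label{lem-small}
$G$ has at least $16$ vertices.
\end{lemma}
\begin{proof}
Otherwise $n\in\{10,12,14\}$, and Theorem~\ref{thm-staton} gives an independent set $I$ with $|I|\ge n/2-1$. Then $G-I$ has at most three edges.

Suppose that all components of $G-I$ are stars. Give three colors to all of $I$. Divide the other eight equally among all ways of choosing one side of the bipartition of each component. Every vertex outside $I$ gets four colors. The neighbors of a vertex of $I$ within one star are on the same side, so at least an eighth of the eight colors are unused on its neighbors. This gives it a fourth color.

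Otherwise $G-I$ consists of a path $e_1m_1m_2e_2$ and a set $J$ of isolated vertices. Let $x_i$ be the neighbor of $m_i$ in $I$. The five independent sets
\[
I-x_1+m_1,\quad I-x_2+m_2,\quad J+e_1+m_2,\quad J+m_1+e_2,\quad\{e_1,e_2,x_1,x_2\}
\]
cover every vertex twice, so $G$ is even fractionally $5/2$-colorable.
\end{proof}

Together with Lemma~\ref{lem-3cut}, this gives the following property.
\begin{equation}\tag{$\star$}
\text{At least four edges leave every set of between $2$ and $14$ vertices of $G$.}
\end{equation}

\begin{lemma}\label{lem-theta}
Suppose that $G$ contains internally disjoint paths $vmu$, $vp_0q_0u$ and $vp_0'q_0'u$. Then the outside neighbors $p$ of $p_0$ and $q$ of $q_0$ have a common neighbor.
\end{lemma}
\begin{proof}
Suppose not, and let $p',q',z$ be the outside neighbors of $p_0',q_0',m$. Delete the seven vertices of the paths, add the edge $pq$, and join $p'$ to $q'$ through a heavy pair. The result is triangle-free and has the nail $z$. An obstruction would be a copy of $\kk$ containing the new pair, with $pq$ in its $4$-cycle. Its other six vertices and the seven deleted ones would contradict $(\star)$. So there is a coloring, in which $p\cap q=\emptyset$ and $\tau=|p'\cap q'|\le1$.

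Take $p'\cap q'$ and $1-\tau$ colors from each of $p'\setminus q'$ and $q'\setminus p'$. As $|z\cap(p'\cup q')|\ge1-\tau$, we can do this so that $1-\tau$ of the chosen colors are in $z$. Adding $1+\tau$ colors gives a $3$-set $O$ with $|O\cap z|\ge2$.

Let $\Gamma=\ov{O\cup q\cup q'}$ and $\Delta=\ov{O\cup p\cup p'}$. Since $|q'\setminus O|,|p'\setminus O|\le3$, we have
\[
|p\cap(O\cup\Gamma)|\ge1,\qquad|q\cap(O\cup\Delta)|\ge1,\qquad|\Gamma|,|\Delta|\ge1,\qquad|\Gamma\cup\Delta|\ge2.
\]
As $p$ avoids $\Delta$ and $q$ avoids $\Gamma$, there are disjoint $1$-sets $\gamma\subseteq\Gamma$ and $\delta\subseteq\Delta$ such that $v=O\cup\gamma$ has a color of $p$ and $u=O\cup\delta$ has a color of $q$. Observation~\ref{obs-link} colors both long paths. Finally, $|u\cup v\cup z|\le7$, so $m$ can be colored.
\end{proof}

\begin{lemma}\label{lem-noQ}
$G$ does not contain $Q$.
\end{lemma}
\begin{proof}
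A copy of $Q$ is induced. Let $a_1',a_2',b_1',b_2',m'$ be the outside neighbors of $a_1,a_2,b_1,b_2,m$. By girth and symmetry, the only possible coincidence among them is $a_1'=b_2'=:z$. In that case, Lemma~\ref{lem-theta} for the paths $a_1st$, $a_1zb_2t$ and $a_1vb_1t$ shows that the third neighbor of $z$ is adjacent to $a_2$ or $m$. This contradicts $(\star)$, so the five vertices are distinct.

Let $H=G-V(Q)$, which is connected. For $j\in\{1,2\}$, try raising $a_1',b_j',m'$. An obstruction of type (iv) has four vertices of degree two, so it is not $H$, and the rest of $H$ would contradict Lemma~\ref{lem-3cut}. So an obstruction is a $5$-cycle through the three raised vertices, and by $(\star)$ it misses $b_{3-j}'$. If this happened for both values of $j$, two distinct $5$-cycles would share the edges of $H$ at $a_1'$ and $m'$, contrary to the girth. Hence we get a coloring for some $j$. We will give $u$ and $v$ the same set, so we may assume $j=1$.

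Fix $2$-sets $A_0\subseteq\ov{a_1'\cup a_2'}$ and $B_0\subseteq\ov{b_1'\cup b_2'}$, and a $1$-set $\kappa\subseteq m'\setminus(A_0\cup B_0)$. We look for sets $A,B\subseteq\ov\kappa$ of measure at most five with
\[
|A\setminus a_1'|,|B\setminus b_1'|\ge3,\qquad|A\setminus a_2'|,|B\setminus b_2'|\ge4.
\]
Any superset of $A_0$ in $\ov\kappa$ that satisfies the two inequalities for $A$ contains such a set $A$, and likewise for $B$. We make two choices. To \emph{halve} a set is to take half of each cell of the partition generated by all sets named so far.
\begin{itemize}
\item Take a $4$-set $E\supseteq A_0\cup B_0$ avoiding $\kappa$, and let $M$ consist of $E$ and half of $\ov{E\cup\kappa}$. Each of $a_1',a_2',b_1',b_2'$ has two colors outside $E$, and hence one outside the $7$-set $M$. So we can take $A,B\subseteq M$, giving $|A\cup B|\le7$.
\item Halve $\ov\kappa$ into $M_1$ and $M_2$. We can take $A\subseteq A_0\cup M_1$ and $B\subseteq B_0\cup M_2$, giving $|A\cap B|\le2$.
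\end{itemize}
As $|A\cup B|+|A\cap B|\le10$, some convex combination has $|A\cup B|\le7$ and $|A\cap B|\le3$.

Give $u$ and $v$ a $4$-set that contains $\kappa$ and avoids $A\cup B$. Give $s$ and $t$ disjoint $4$-sets outside $A$ and $B$, respectively. Color the $a_i$ inside $A$, the $b_i$ inside $B$, and $m$ outside $u$. This costs each of the three raised vertices at most one color.
\end{proof}

For a vertex $v$, let $H_v=G-N[v]$. This graph is connected by Lemma~\ref{lem-3cut}. Its vertices of degree two are the six vertices at distance two from $v$, and we denote their set by $N_2(v)$. Call $v$ \emph{special} if some $5$-cycle $K_v$ of $H_v$ contains three vertices of $N_2(v)$. Each neighbor of $v$ then has exactly one neighbor in $K_v$.

\begin{lemma}\label{lem-orient}
The cycle $K_v$ is unique for each special vertex $v$. Moreover, the neighbors of each vertex $m$ can be ordered cyclically so that the successor of every special $v\in N(m)$ lies in $K_v$.
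\end{lemma}
\begin{proof}
Let $v$ be special, with neighbors $v_1,v_2,v_3$. Let $k_i\in V(K_v)$ and $z_i$ be the other neighbors of $v_i$. By Lemma~\ref{lem-noQ}, the $k_i$ are consecutive on $K_v$, say $K_v=k_1k_2k_3p_3p_1$. Let $y_i$ be the outside neighbor of $p_i$.

Apply Lemma~\ref{lem-theta} to the paths $vv_2k_2$, $vv_1k_1k_2$ and $vv_3k_3k_2$. It shows that $z_1=y_3$ or $z_1y_1$ is an edge, and that $z_3=y_1$ or $z_3y_3$ is an edge. If $z_1=y_3$ or $z_3=y_1$, then $N[v]\cup V(K_v)\cup\{z_1,z_3\}$ contradicts $(\star)$. So $z_1y_1$ and $z_3y_3$ are disjoint edges. Together with $N[v]$ and $K_v$, their ends form a set $Y$ of $13$ vertices. By $(\star)$, $Y$ induces no further edges, and $z_2\notin Y$ has at most two neighbors in $Y$.

Hence the only edges inside $N_2(v)$ are $k_1k_2$, $k_2k_3$, and at most one of $z_2z_1$, $z_2z_3$. So $k_1k_2k_3$ is the only path with three vertices in $N_2(v)$, and $K_v$ is unique.

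For $m=v_i$, the vertex $v$ requires the cyclic order $(v,k_i,z_i)$. We check that no other special neighbor of $v_i$ requires the opposite one.

Suppose that $k_i$ is special and its cycle $K'$ contains $v$. Then $K'$ avoids $k_2$ and uses an edge inside $N_2(v)$, so by symmetry $i=1$ and $K'=vv_2z_2z_3v_3$. But the neighbor $p_1$ of $k_1$ has no neighbor in $K'$.

Suppose that $z_i$ is special and its cycle $K'$ contains $k_i$. Then $K'$ contains both neighbors of $k_i$ on $K_v$, so it lies in $Y$, which forces $K'=K_v$. Thus all three neighbors of $z_i$ are in $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix the cyclic orders from Lemma~\ref{lem-orient}. For a vertex $v$ and a neighbor $m$, raise all vertices of $N_2(v)$ in $H_v$ except for the successor of $v$ in $N(m)$, which remains a nail.

Suppose that this creates an obstruction $F$. It is not $\kk$, by the girth. It is not a $5$-cycle, since $K_v$ contains the nail. So $F$ has deficit two and a unique nail. If $F=H_v$, then it has six vertices of degree two, so it is of type (ii) and $G$ has $14$ vertices. Thus the nail of $F$ has an outlet in $H_v$, and its other vertices of degree two are in $N_2(v)$. There are at least four of those, since type (iv) contains $Q$. So at most three edges of $G$ leave $H_v-V(F)$. By Lemma~\ref{lem-3cut}, this graph is a single vertex with two neighbors in $N(v)$, contrary to the girth.

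Hence Theorem~\ref{thm-nail} gives a coloring. Extend it by giving one color to each neighbor of $v$ and then eight colors to $v$. We obtain $3n$ assignments, one for each choice of $v$ and $m$. Consider any vertex $x$. It gets eight colors in the three assignments with $v=x$, and one color in the nine with $v\in N(x)$. Of the eighteen with $v\in N_2(x)$, it is the nail in exactly three, one for each of its neighbors, and it gets five colors in the other fifteen. In all remaining assignments it gets four. Since
\[
3\cdot(8-4)+9\cdot(1-4)+15\cdot(5-4)=0,
\]
the average of the $3n$ assignments gives four colors to every vertex. So $G$ is fractionally $11/4$-colorable, which is the final contradiction.
\end{proof}

\end{document}
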